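\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Specializability of infinite products]
{A uniform proof of specializability for the continued fraction expansions of some infinite products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_n$ be the $n$-th iterate of a polynomial $f\in\mathbb{Z}[x]$ of degree at least three, with $f_0=x$. Mc Laughlin found seven families of $f$ for which
\[
\prod_{n=0}^{\infty}\left(1+\frac{1}{f_n(x)}\right)
\]
has a \emph{specializable} continued fraction, that is, one with all its partial quotients in $\mathbb{Z}[x]$. We give a short proof of his theorem in which one induction handles all seven families.

We also recover the transcendence of the values of these products at integers.
\end{abstract}

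\maketitle

\section{Introduction}

A series or product seldom gives any information about the continued fraction of its value. A well-known exception is $\sum_{k\ge0}u^{-2^k}$, whose expansion was found by Shallit \cite{S79} and by Kmo\v{s}ek \cite{K79}. The pattern there is explained by the folding lemma, which goes back to Mend\`es France \cite{MF73} and was given its usual form by van der Poorten and Shallit \cite{VS92}.

In \cite{MV91}, Mend\`es France and van der Poorten expanded certain products $\prod_h(1+x^{-\lambda_h})$ as formal Laurent series. The partial quotients they found lie in $\mathbb{Z}[x]$, so one expansion serves for every integer $x\ge2$. Tamura \cite{T91} obtained results of the same kind for series built from the iterates $f_k$ of a polynomial $f\in\mathbb{Z}[x]$.

Cohn \cite{C96} determined all $f$ for which $\sum_{k\ge0}1/f_k$ has partial quotients in $\mathbb{Z}[x]$, and asked for the corresponding classification for
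\begin{equation}\label{prod}
\prod_{k=0}^{\infty}\left(1+\frac{1}{f_k(x)}\right).
\end{equation}
Later work with folding includes that of Hone and Varona \cite{HV20} on Engel series, and Nieuwveld's analogue \cite{N21} of Cohn's theorem for irregular continued fractions.

The main theorem of Mc Laughlin \cite{M04}, restated below as Theorem~\ref{main}, gives seven families of $f$ for which \eqref{prod} has partial quotients in $\mathbb{Z}[x]$. Family (iv) had been treated in \cite{C96}, and the polynomials $x^{2k}$ of family (vi) in \cite{MV91}. Mc Laughlin's proof is the only one of the full theorem that we know. It uses the folding lemma, three further doubling identities, a lemma that follows the Euclidean algorithm step by step, and six separate inductions. The seventh family is obtained by a change of variable.

In this paper we replace these arguments by one formula. If the last two convergents of a finite continued fraction are $p'/q'$ and $p/q$, then multiplying its value by $1+1/F$ appends the tail
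\[
F\,\frac{p'}{p}-(F+1)\,\frac{q'}{q}.
\]
Modulo $\mathbb{Z}[x]$, this depends only on $F$ modulo $p$ and on $F+1$ modulo $q$. In the seven families these two residues are $0$ or $\pm1$, as a telescoping product shows, and the expansion of the tail can then be read off. We never need to identify $p$ and $q$, to track signs or parities of lengths, or to carry a symmetry through the induction.

Solving for the tail is also how the folding lemma is usually proved (see \cite[\S1]{C96}). Our degree count is the one in \cite[Lemma 3]{M04}, and cancellations like those in our Lemma~\ref{tele} occur case by case in \cite{M04}. What we add is the symmetric form of the tail and the single criterion that results from it.

\section{Two Preliminary Lemmas}

Notation: Throughout, $f\in\mathbb{Z}[x]$ has degree $d\ge3$, $f_0=x$ and $f_{n+1}=f(f_n)$. We work in $\mathbb{Q}((1/x))$ and put
\[
\Pi_n=\prod_{k=0}^{n}\left(1+\frac1{f_k}\right),\qquad
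\Pi_\infty=\lim_{n\to\infty}\Pi_n .
\]
The degree of a quotient of polynomials is the difference of their degrees, and $\deg 0=-\infty$.

A continued fraction $[a_0;a_1,a_2,\dots]$ with $a_i\in\mathbb{Q}[x]$ is \emph{regular} if $\deg a_i\ge1$ for all $i\ge1$. Every infinite regular continued fraction converges, and every element of $\mathbb{Q}((1/x))$ has exactly one regular expansion. For a rational function this is the one given by the Euclidean algorithm. We write $S_n$ and $S_\infty$ for the regular expansions of $\Pi_n$ and $\Pi_\infty$. A regular continued fraction is \emph{specializable} if all the $a_i$ lie in $\mathbb{Z}[x]$.

Let $p'/q'$ and $p/q$ be the last two convergents of a regular continued fraction $[1;a_1,\dots,a_m]$, $m\ge1$, with numerators and denominators given by the usual recurrences. Put $\varepsilon=(-1)^m$. The recurrences give the classical formulae
\begin{gather}
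p'q-pq'=\varepsilon,\qquad
[1;a_1,\dots,a_m,t]=\frac{pt+p'}{qt+q'},\label{basic}\\
\frac{q'}{q}=[0;a_m,\dots,a_1],\qquad
\frac{p'}{p}=[0;a_m,\dots,a_2,a_1+1].\label{mirror}
\end{gather}
(The last is $[0;a_m,\dots,a_1,a_0]$ with $a_0=1$ absorbed into $a_1$.) These are all the facts about continued fractions that we use. Finally, let
\[
H=\{(0,0),\ \pm(1,0),\ \pm(0,1),\ \pm(1,1)\}.
\]

\begin{lemma}\label{step}
Let $R=[1;a_1,\dots,a_m]=p/q$ be as above and specializable, and let $F\in\mathbb{Z}[x]$ satisfy $\deg F>\deg pq$. Suppose that, for some $(r,s)\in H$,
\begin{equation}\label{hyp}
(F-r)/R\in\mathbb{Z}[x]\qquad\text{and}\qquad (F+1-s)R\in\mathbb{Z}[x].
\end{equation}
Then the regular expansion of $R(1+1/F)$ is specializable and properly extends that of $R$.
\end{lemma}

\begin{proof}
Set
\[
t=F\,\frac{p'}{p}-(F+1)\,\frac{q'}{q}=\frac{\varepsilon F}{pq}-\frac{q'}{q}.
\]
Then $\deg t>0$. Also $qt+q'=\varepsilon F/p$ and $pt+p'=\varepsilon(F+1)/q$, so by \eqref{basic},
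\begin{equation}\label{tail}
R\left(1+\frac1F\right)=[1;a_1,\dots,a_m,t].
\end{equation}

Now write $t=Y+\theta$, where
\[
Y=(F-r)\frac{p'}{p}-(F+1-s)\frac{q'}{q},\qquad
\theta=r\,\frac{p'}{p}-s\,\frac{q'}{q}.
\]
By \eqref{basic}, $p$ and $q$ are coprime in $\mathbb{Z}[x]$. So \eqref{hyp} says that $p\mid F-r$ and $q\mid F+1-s$, whence $Y\in\mathbb{Z}[x]$. Since $(r,s)\in H$, up to sign $\theta$ is one of
\[
0,\qquad \frac{p'}{p},\qquad \frac{q'}{q},\qquad
\frac{p'}{p}-\frac{q'}{q}=[0;\varepsilon pq].
\]
A change of sign negates every partial quotient. Hence, by \eqref{mirror}, $\theta=[0;b_1,\dots,b_l]$ with $l\ge0$ and nonconstant $b_i\in\mathbb{Z}[x]$. In particular $\deg\theta<0$, so $\deg Y=\deg t>0$. Therefore
\[
R\left(1+\frac1F\right)=[1;a_1,\dots,a_m,Y,b_1,\dots,b_l]
\]
is regular and specializable.
\end{proof}

The second lemma supplies the hypothesis \eqref{hyp}.

\begin{lemma}\label{tele}
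Let $r,s$ be integers such that
\begin{equation}\label{uv}
u(x)=\frac{x\,(f-r)}{(x+1)(x-r)}\qquad\text{and}\qquad
v(x)=\frac{(x+1)(f+1-s)}{x\,(x+1-s)}
\end{equation}
lie in $\mathbb{Z}[x]$. Then $(f_{n+1}-r)/\Pi_n$ and $(f_{n+1}+1-s)\Pi_n$ lie in $\mathbb{Z}[x]$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Substitute $f_k$ for $x$ in \eqref{uv} and multiply over $0\le k\le n$. The products telescope to give
\begin{align*}
(f_{n+1}-r)/\Pi_n&=(x-r)\prod_{k=0}^{n}u(f_k),\\
(f_{n+1}+1-s)\Pi_n&=(x+1-s)\prod_{k=0}^{n}v(f_k).\qedhere
\end{align*}
\end{proof}

\section{Specializability of $S_\infty$ for seven families of polynomials of degree at least three}

The families below are numbered as in \cite[Theorem 1]{M04}.

\begin{theorem}[Mc Laughlin]\label{main}
Suppose that $\deg f\ge3$ and that, for some $g\in\mathbb{Z}[x]$, one of the following holds:
\begin{align*}
\text{\upshape(i)}\quad f&=x^2(x+1)g,\\
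\text{\upshape(ii)}\quad f&=x(x+1)g-x-1,\\
\text{\upshape(iii)}\quad f&=x(x+1)^2g-1,\\
\text{\upshape(iv)}\quad f&=x(x+1)\big((x-1)g+2\big)-2x-1,\\
\text{\upshape(v)}\quad f&=x(x+1)\big((x+2)g-2\big)-2x-2,\\
\text{\upshape(vi)}\quad f&=x(x+1)\big(x(x-1)g+1\big)-x,\\
\text{\upshape(vii)}\quad f&=x(x+1)\big((x+2)(x+1)g-1\big)-x-2.
\end{align*}
Then $S_n$ is specializable for every $n\ge0$, and so is $S_\infty$.
\end{theorem}

\begin{proof}
Take $r=f(-1)$ and $s=f(0)+1$. The table shows that $(r,s)\in H$ and that the functions $u$ and $v$ in \eqref{uv} lie in $\mathbb{Z}[x]$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|l|l}
 &(r,s)& f-r & f+1-s\\ \hline
\text{(i)}&(0,1)&x^2(x+1)g&x^2(x+1)g\\
\text{(ii)}&(0,0)&(x+1)(xg-1)&x((x+1)g-1)\\
\text{(iii)}&(-1,0)&x(x+1)^2g&x(x+1)^2g\\
\text{(iv)}&(1,0)&(x+1)(x-1)(xg+2)&x((x^2-1)g+2x)\\
\text{(v)}&(0,-1)&(x+1)(x(x+2)g-2x-2)&x(x+2)((x+1)g-2)\\
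\text{(vi)}&(1,1)&(x+1)(x-1)(x^2g+1)&x^2((x^2-1)g+1)\\
\text{(vii)}&(-1,-1)&(x+1)^2(x(x+2)g-1)&x(x+2)((x+1)^2g-1)
\end{array}
\]

We induct on $n$, starting from $S_0=[1;x]$. Suppose that $S_n$ is specializable and begins with $S_0$, and let $p/q$ be its last convergent. This is $\Pi_n$ in lowest terms, so, as $d\ge3$,
\begin{equation}\label{deg}
\deg pq\le2(1+d+\dots+d^n)<d^{n+1}=\deg f_{n+1}.
\end{equation}
By Lemma~\ref{tele}, we may apply Lemma~\ref{step} with $R=\Pi_n$ and $F=f_{n+1}$. Thus $S_{n+1}$ is specializable and properly extends $S_n$.

The $S_n$ are therefore initial segments of one infinite specializable continued fraction. Every $\Pi_n$ is among its convergents, so its value is $\Pi_\infty$, and it is $S_\infty$.
\end{proof}

Remark: The patterns found in \cite{M04} come out of the proof as the expansions of $\theta$. In (i) the value $\theta=-q'/q$ gives folding. In (iii), (iv) and (v) the values $-p'/p$, $p'/p$ and $q'/q$ give the doubling symmetries. Each step adds one partial quotient in (ii), where $\theta=0$, and two in (vi) and (vii), where $\theta=\pm1/(pq)$.

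\section{Specialization and Transcendence}

Nothing in this section is needed for Theorem~\ref{main}. For completeness we derive the transcendence result \cite[Theorem 4]{M04}, by applying Roth's theorem directly to the partial products. The method is standard. As we recall, the journal version of \cite{M04} argues along these lines, and we claim no novelty here.

\begin{theorem}[Roth \cite{R55}]
If $\gamma$ is a real algebraic number and $\delta>0$, then only finitely many reduced fractions $P/Q$, $Q>0$, satisfy $0<|\gamma-P/Q|<Q^{-2-\delta}$.
\end{theorem}

If the orbit of an integer $M$ under $f$ repeats a value, the factors of \eqref{prod} at $x=M$ do not tend to $1$. We therefore exclude this case.

\begin{theorem}
Let $f$ be as in Theorem~\ref{main}. Let $M$ be an integer such that the numbers $m_k=f_k(M)$, $k\ge0$, are distinct and different from $0$ and $-1$. Then $\gamma=\prod_{k\ge0}(1+1/m_k)$ is transcendental.
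\end{theorem}

\begin{proof}
We have $|m_k|\to\infty$ and $\log|m_{k+1}|=d\log|m_k|+O(1)$. So $\log|m_k|$ grows geometrically, the product converges to a nonzero limit $\gamma$, and
\[
\gamma-\Pi_n(M)\sim\gamma/m_{n+1}.
\]
We claim that the denominator $Q_n$ of $\Pi_n(M)$ satisfies $Q_n\le|m_{n+1}|^{1/3+o(1)}$.

Summing the recurrence for $\log|m_k|$ gives $|m_0\cdots m_n|=|m_{n+1}|^{1/(d-1)+o(1)}$, which proves the claim when $d\ge4$. When $d=3$ we are in one of the cases (i)--(v), so $x\mid f+1$ or $x+1\mid f$. Accordingly,
\[
f_n\Pi_n=(x+1)\prod_{k=1}^{n}\frac{f_k+1}{f_{k-1}}
\qquad\text{or}\qquad
\frac{f_n+1}{\Pi_n}=x\prod_{k=1}^{n}\frac{f_k}{f_{k-1}+1}
\]
lies in $\mathbb{Z}[x]$. Since $\Pi_n(M)\to\gamma\ne0$, either alternative gives $Q_n=O(|m_n|)=O(|m_{n+1}|^{1/3})$.

Hence $0<|\gamma-\Pi_n(M)|<Q_n^{-5/2}$ for all large $n$. The fractions $\Pi_n(M)$ tend to $\gamma$ without reaching it, so infinitely many of them are distinct, and Roth's theorem applies.
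\end{proof}

\section{Concluding Remarks}

The tail formula also explains the number seven: \emph{if $\deg f\ge3$ and $S_\infty$ is specializable, then $(r,s)=(f(-1),f(0)+1)$ lies in $H$.}

To see this, note that \eqref{tail}, \eqref{deg} and the bound $\deg t>0$ use no integrality. So $S_{n+1}$ always begins with $S_n$, and $S_1$ must be specializable. With $e=r-s$, formula \eqref{tail} gives $\Pi_1=[1;x,Y+\theta]$, where $Y\in\mathbb{Z}[x]$ is nonconstant and
\[
\theta=\frac{r}{x+1}-\frac{s}{x}=\frac{ex-s}{x(x+1)}.
\]
If $e=0$, then $\theta$ has a specializable expansion only when $|s|\le1$. If $e\ne0$, the polynomial part of $1/\theta$ has leading coefficient $1/e$, so $e=\pm1$. Then $x(x+1)=(ex+r)(ex-s)+rs$. Unless $rs=0$, the next partial quotient is $(ex-s)/(rs)$, which is not in $\mathbb{Z}[x]$ because $rs$ is even. This leaves exactly the pairs in $H$.

Theorem~\ref{main} thus contains one family for each possible pair $(r,s)$. We have not shown that the integrality of $u$ and $v$ is necessary, so Cohn's classification problem is not settled here. Nor have we treated the quadratic polynomials considered separately in \cite{M04}, for which \eqref{deg} can fail.

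\end{document}
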